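# Analytical Study of Memory and Reinitialization in the Generalized Random Energy Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cooling–stop–reheating experiment on ac susceptibility is analyzed in the Generalized Random Energy Model (GREM) with any number of layers. For cooling rate $r\to0$, waiting time $r^{-a}$ and frequency $r^{\zeta}$, we prove that $\chi''=r^{F(T)+o(1)}$ and obtain $F(T)$ explicitly for both cooling and reheating. This determines the depth and shape of the memory dip and the temperature at which aging is reinitialized. The single-layer model is shown to be cumulative. In the limit of many layers, the dip in $F$ vanishes on cooling but survives on reheating, where it lies above the waiting temperature.

KEYWORDS: aging, generalized random energy model, memory effect, reinitialization, cooling rate

## §1. Introduction

The response of a spin glass below its transition temperature depends on its whole thermal history. The hierarchical picture attributes this aging to valleys of free energy that divide as the sample is cooled. The GREM [1] with trap dynamics, developed by Bouchaud and Dean [2] and by Sasaki and Nemoto [3,4], is a concrete version of this picture. It is well understood at constant temperature, where scaling limits and aging functions have been established rigorously [5–7], as they have for the Bouchaud–Dean dynamics [8].

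In the experiment of Jonason *et al.* [9], the out-of-phase susceptibility $\chi''$ is recorded during steady cooling and reheating. One run gives a reference curve $\chi''_{\rm ref}$. A second run, in which the cooling is halted at $T_{\rm w}$, gives $\chi''_{\rm wait}$. The halt produces a dip, which disappears on further cooling (*reinitialization*) and returns on reheating (*memory*). Such dynamics is called *temperature specific*, as opposed to *cumulative* [10].

Sasaki and Nemoto [11] reproduced both effects in a simulation with two layers and argued qualitatively about many layers. Sasaki, Dupuis, Bouchaud and Vincent [12] later calculated the energy distribution of a single layer under temperature steps, but had to simulate the GREM. We know of no earlier analytical solution of the GREM under the protocol of ref. 9. The purpose of this paper is to give one, with proofs, for any number of layers and any transition temperatures.

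In §2 we define the model and the measurement. In §3 we state and derive the results. In §4 we discuss the single-layer and many-layer cases.

## §2. Model

We use the model of ref. 11, with infinitely many branches at each branching point, and average over the disorder. A state is described by the barriers $E=(E_1,\dots,E_L)$ and magnetizations $\mathcal M_1,\dots,\mathcal M_L$ on the occupied path, counted from the bottom. The barriers are drawn from
$$\rho_j(E)=\beta_je^{-\beta_jE},\qquad \beta_j=1/T_j,\qquad T_1<\dots<T_L .$$
We put $T_0=0$, $T_{L+1}=\infty$ and $\beta=1/T$. The $\mathcal M_j$ are independent and bounded, with mean zero and variance $\sigma_j^2>0$, and $M=\sum_j\mathcal M_j$.

The transition rates of ref. 11 are realized as follows. A Poisson clock ticks at unit rate. At each tick, layer $j$ is open with probability $e^{-\beta E_j}$, independently of the other layers. If layers $1,\dots,k$ are all open, their barriers and magnetizations are redrawn. We call this a *$k$-renewal*, and a tick a $0$-renewal. A field $H$ multiplies the clock rate by $e^{-\beta HM}$. In zero field the first $k$ layers evolve autonomously and are reversible with respect to
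$$\pi_k(dE)=\prod_{j\le k}\rho_j(E_j)e^{\beta E_j}dE_j ,$$
which is a finite measure if $T>T_k$.

All layers are drawn afresh at $T_{\max}>T_L$. The system is cooled linearly at rate $r$ to $T_{\min}>0$ and reheated at the same rate. In the second run, the cooling is halted at $T_{\rm w}\in(T_{\min},T_L)$ for a time $t_{\rm w}$. We take
$$r=e^{-\lambda}\to0,\qquad t_{\rm w}=r^{-a},\qquad \omega=r^{\zeta},\qquad 0<\zeta<1,\qquad 1\le a\le2-\zeta. \tag{2.1}$$
The last inequality says that $rt_{\rm w}\le\omega/r$.

Each reading is taken on a separate copy of the run. The temperature is held, and a field $H_0\cos\omega t$ is applied for a time $W\le1/r$. Here $W$ is a multiple of four periods and $W=r^{-1+o(1)}$. An example is $W\simeq1/(r\lambda^2)$, during which the ramp would move by only $\lambda^{-2}$. The reading is the lock-in signal
$$\chi''=\lim_{H_0\to0}\frac{2}{WH_0}\int_0^W\langle M(t)\rangle\sin\omega t\,dt .$$

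To first order the field changes the generator $\mathcal L$ by $-\beta HM\mathcal L$. Moreover,
$$e^{u\mathcal L}M=\sum_k\mathcal M_kP_E(\tau_k>u),$$
where $\tau_k$ is the time to the first $k$-renewal. The response at time $t$ to a pulse at time $s$ is therefore $\beta\sum_k\sigma_k^2f_k(t|s)$, where $f_k$ is the density of the first $k$-renewal after $s$. This is the relation of Bouchaud and Dean [2,13].

Let $s_1<\dots<s_q$ be the $k$-renewals during the reading, and put $s_0=0$, $s_{q+1}=W$ and $v_i=\sin\omega s_i$. Integrating the response gives $(2\beta\sigma_k^2/W\omega)\langle\sum_{i=1}^q v_i(v_i-v_{i-1})\rangle$ for layer $k$. Since $v_0=v_{q+1}=0$,
$$\chi''=\frac{\beta}{W\omega}\sum_{k=1}^L\sigma_k^2\langle V_k\rangle,\qquad V_k=\sum_{i=0}^{q}(v_{i+1}-v_i)^2. \tag{2.2}$$
This identity is exact out of equilibrium, and it shows that the layers cannot cancel each other.

## §3. Results of Analysis

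### 3.1 The susceptibility curves

Let $T\in(T_{\min},T_{\max})$ be the reading temperature, and assume that neither $T$ nor $T_{\rm w}$ is a transition temperature. Define $n$ and $m$ by $T_{n-1}<T<T_n$ and $T_{m-1}<T_{\rm w}<T_m$. Put
$$x_j=\frac{T}{T_j},\qquad \xi_j=\min(x_j,2),\qquad R_j(T)=\prod_{i<j}\min(1,x_i),\qquad \epsilon_j=aT_{\rm w}R_j(T_{\rm w}).$$
The energy $\lambda\epsilon_j$ is the depth explored by layer $j$ during the stop [11].

We assign to each depth $\lambda y$ a fictive temperature, in the spirit of Tool [14]. Let $\Theta_j(y)=T_{\rm w}$ if the stop has been made and $T_{\rm w}<y<\epsilon_j$. Otherwise let $\Theta_j(y)=y$. With $s_+=\max(s,0)$, set
$$I_j=\int_T^\infty\min\Big\{\frac1T,\Big(\frac1{\Theta_j(y)}-\frac1{T_j}\Big)_+\Big\}dy,\qquad J_k=\sum_{j\le k}I_j. \tag{3.1}$$

**Theorem.** *Under (2.1), in both runs and on both branches, $\ln\chi''/\ln r$ converges to*
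$$F(T)=\min\Big\{J_n+(1-\zeta)(1-x_n),\ \min_{k<n}\big[J_k+\zeta(\xi_k-1)\big]\Big\}. \tag{3.2}$$
*The first entry is omitted if $n=L+1$, and the second if $n=1$.*

For the reference run this gives
$$F_{\rm ref}(T)=\min\Big\{\ln\frac{T_n}{T}-\zeta\Big(1-\frac T{T_n}\Big),\ \zeta\min\Big(\frac T{T_{n-1}}-1,1\Big)\Big\} \tag{3.3}$$
on both branches. The hysteresis observed in ref. 11 is thus at most a factor $r^{o(1)}$.

To see the memory effect, suppose that $a>1$, $aT_{\rm w}\le T_m$ and $T_{\rm w}\ge T_m/2$. For $T_{m-1}<T<aT_{\rm w}$, the stop adds to the first entry of (3.3) the amount
$$D=(a-\ln a)-(b-\ln b),\qquad b=\max(1,T/T_{\rm w}). \tag{3.4}$$
Outside this interval it has no effect on $F$. The value of $D$ does not depend on the transition temperatures or on $T_{\min}$. At $T_{\rm w}$ the same exponent is found at the end of the stop and on reheating, however far the system was cooled in between. Reheating erases the memory at $aT_{\rm w}$.

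For $m\ge2$, the two entries of (3.3) cross at a unique temperature $T^*\in(T_{m-1},T_m)$, which does not depend on $t_{\rm w}$. On reheating, $F_{\rm wait}>F_{\rm ref}$ exactly for $T^*<T<aT_{\rm w}$. On cooling, reinitialization holds in a stronger form:
$$\chi''_{\rm wait}/\chi''_{\rm ref}\to1\qquad(T_{m-1}<T<T^*). \tag{3.5}$$

We now prove these statements. We write $A\lesssim B$ for $A\le e^{o(\lambda)}B$, and $A\doteq B$ if this holds in both directions. Terms smaller than every power of $r$ are called negligible and are dropped. The constants $C$ and $K$ do not depend on $r$. The small number $\eta>0$ is sent to zero after $r$.

### 3.2 Statistics of renewals

First let the temperature be constant and different from every $T_j$. Let $\theta_k$ be the time between successive $k$-renewals, and put $\gamma_k(z)=1-\langle e^{-z\theta_k}\rangle$, so that $\gamma_0=z/(1+z)$. Layer $j$ is redrawn after a geometric number of $(j-1)$-renewals, a nested structure also used in refs. 4 and 6. Hence
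$$\phi_k(z|E)\equiv\langle e^{-z\tau_k}\rangle_E=\frac1{1+z}\prod_{j\le k}g_j(E_j),\qquad g_j(E)=\frac1{1+(e^{\beta E}-1)\gamma_{j-1}},$$
and $\gamma_j=\gamma_{j-1}\int\rho_je^{\beta E}g_j\,dE$. By induction, $\gamma_j\sim{\rm const}\cdot z^{R_{j+1}}$ as $z\to0$.

We have $\phi_k(\lambda^2/u)-e^{-\lambda^2}\le P_E(\tau_k\le u)\le e\,\phi_k(1/u)$. So, when $\ln u$ is of order $\lambda$,
$$P_E(\tau_k\le u)\doteq\prod_{j\le k}\min(1,u^{R_j}e^{-\beta E_j}). \tag{3.6}$$

A Stieltjes function is the Laplace transform of an atom at zero plus a completely monotone density. A nonzero function is Stieltjes if and only if its reciprocal is a complete Bernstein function [15, Theorem 7.3]. Put $\Lambda_j=\gamma_j/(1-\gamma_j)$. Then $\Lambda_0=z$ and
$$\frac1{1+\Lambda_j}=\int\frac{\rho_j\,dE}{1+e^{\beta E}\Lambda_{j-1}},\qquad g_j=e^{-\beta E}+\frac{1-e^{-\beta E}}{1+e^{\beta E}\Lambda_{j-1}} .$$
By induction, $\Lambda_j$ is complete Bernstein, and $g_j$, $1/\Lambda_j$ and $1/\gamma_j=1+1/\Lambda_j$ are Stieltjes.

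The renewal density $Y_k(u)$ has transform $1/\Lambda_k$, so it is nonincreasing. The Tauberian theorem for monotone densities [16] then gives $Y_k(u)\sim{\rm const}\cdot u^{R_{k+1}-1}$.

We also need
$$P(\theta_k>u)=u^{-x_k+o(1)}\qquad(k\le n). \tag{3.7}$$
The lower bound comes from the event $E_k>T\ln u$. For $k=n$ the upper bound follows from the behavior of $\gamma_n$. For $k<n$, let $G$ be the geometric number above. Then $\langle\theta_k^p\rangle\le\langle G^p\rangle\langle\theta_{k-1}^p\rangle<\infty$ for $1\le p<x_k$, which gives the upper bound.

**Lemma 1.** *Let $P_u(E,dE')$ be the transition kernel of the first $k$ layers, with $u\ge1$ and $z=1/u$. Define probability measures $\nu_j=(\gamma_{j-1}/\gamma_j)\rho_je^{\beta E}g_j\,dE$. Put $p_k=\phi_k(z|E)$ and $p_i=\min(1,u^{-R_{i+1}}e^{\beta E_{i+1}})$ for $i<k$. Then*
$$P_u(E,dE')\le C\sum_{i=0}^kp_i\prod_{j\le i}\nu_j(dE_j')\prod_{j>i}\delta_{E_j}(dE_j'), \tag{3.8}$$
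$$P_u(E,dE')\ge P_E(\tau_k\le u/2)\,Y_k(u)\,P_{E'}(\tau_k\le u/2)\,\pi_k(dE'). \tag{3.9}$$

*Proof.* Start just after an $i$-renewal. By reversibility, the probability of being in $dE'$ after a time $v$, with no further $i$-renewal, is $\pi_i(dE')$ times the density of $\tau_i$ at $v$ from $E'$. Decomposing at the first and last $k$-renewals, and using the monotonicity of $Y_k$, gives (3.9).

For (3.8), classify paths by the highest layer $i$ that is redrawn. The term $i=0$ has weight $\exp(-ue^{-\beta E_1})\le p_0$. For $i\ge1$ the Laplace transform in $u$ is
$$\phi_i(z|E)\,G_i\,\phi_i(z|E')\,\pi_i(dE').$$
Here $G_k=1/\gamma_k$. For $i<k$, the factor $G_i=(e^{\beta E_{i+1}}-1)g_{i+1}(E_{i+1})$ sums over the $i$-renewals that leave layer $i+1$ untouched.

This transform is a product of $p=2i+3$ Stieltjes functions. Its inverse is thus a convolution of $p$ measures $\mu$ with nonincreasing densities on $(0,\infty)$. If $p$ times add up to $u$, one of them is at least $u/p$, and its density there is at most $(p/u)\mu[0,u]$. Since $\mu[0,u]\le e\hat\mu(1/u)$, the convolution at $u$ is at most $Cz$ times its transform at $z=1/u$. Finally, $z\phi_i(z|E')\pi_i(dE')=\gamma_i\prod_{j\le i}\nu_j$, and $\gamma_iG_i\le Cp_i$ for $i<k$. ∎

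The following two facts hold for time-dependent temperature.

**(P1)** Put $N_y=\int e^{-y/T(t)}dt$. Layer $j$ leaves barriers above $y$ at most $N_y$ times on average, so it makes at most $1+N_y$ draws above $y$ on average. Each draw is independent of the past and exponential. The mean number of all its draws is therefore at most $(1+N_y)e^{\beta_jy}$. If $E_j\le y$ initially, then also
$$\big\langle\sup_t(E_j-y)_+\big\rangle\le T_j(1+N_y).$$
The same holds conditionally on the path of the first $l<j$ layers, with $N_y$ replaced by the sum of $e^{-y/T}$ over the $l$-renewals.

**(P2)** Suppose that $T(t)\ge\bar T>T_{k-1}$ after time $s$. Then $\tau_k$ is stochastically smaller than at constant temperature $\bar T$. This follows by induction on $k$, since at each $(k-1)$-renewal layer $k$ is open with probability at least $e^{-E_k/\bar T}$. In particular,
$$\langle\tau_k\rangle_E\le C\sum_{j\le k}e^{E_j/\bar T}.$$
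Renewals have intensity at most one. Hence barriers drawn after $s$ contribute at most $C\rho_k(E)e^{E/\bar T}$ to the density of $E_k$ at any later time. This contribution has bounded mean if $\bar T>T_k$.

### 3.3 Reduction to a single earlier time

We distinguish three cases:

- **Case B:** the stop has been made and $T\le T_{\rm w}<T_n$.
- **Case C:** the reading is on reheating and $T_{\rm w}<T<aT_{\rm w}$.
- **Case A:** all other readings, including the reference run.

Let $t_*$ be the time at which the cooling passes $T$. In case C, and for a reading at $T_{\rm w}$ after the stop, let $t_*$ instead be the end of the stop. Put
$$\psi_y(E)=\min(1,e^{\lambda-E/y}),\qquad Q_k=\Big\langle\prod_{j\le k}\psi_T(E_j(t_*))\Big\rangle .$$

**Lemma 2.** *For $k\le n$, the probability $A_k$ of a $k$-renewal during the reading satisfies $A_k\doteq Q_k$. The same holds for the first quarter of the reading.*

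*Proof.* From $t_*$ to the end of the reading,
$$N_E\le Ce^{\lambda-E/T}\qquad(E\ge\lambda T).$$
Indeed, the temperature never exceeds $T$, and the ramps last $O(1/r)$. A stop can occur in this period only if $T\ge aT_{\rm w}$, and then $t_{\rm w}e^{-E/T_{\rm w}}\le e^{\lambda-E/T}$.

A $k$-renewal requires each layer $j\le k$ to open at some tick while its barrier is still $E_j(t_*)$. Given the ticks, these opening trials are independent. The numbers of ticks exceed constant multiples of $1/r$ on the ramps and $t_{\rm w}$ in the stop only with negligible probability. Thus $A_k\lesssim Q_k$.

Conversely, by (P1), with probability at least $1/2$ every $E_j$ stays below $\max(E_j(t_*),\lambda T)+K$. The lower bound then follows from (3.6), since $R_j(T)=1$ for $j\le n$. ∎

We show in §3.4 and §3.5 that
$$Q_k\doteq r^{J_k}\qquad(k\le n). \tag{3.10}$$
Let us first check that this implies the theorem.

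Put $B_k=\langle\min(1,\omega\tau_k)^2;\ \tau_k\le W\rangle$, with time counted from the start of the reading. Summing over renewal intervals gives
$$\langle V_k\rangle\le4B_k+4A_k\Big(1+\int_0^WY_k\,du\Big)\langle\min(1,\omega\theta_k)^2\rangle .$$
For a lower bound, keep only intervals that start in $[W/4,W/2]$. The average of $[\sin\omega(t+\theta)-\sin\omega t]^2$ over a period is $1-\cos\omega\theta$. Therefore, for $k\le n$,
$$\langle V_k\rangle\gtrsim A_kY_k(W)\,W\,\langle1-\cos\omega\theta_k;\ \theta_k\le1/\omega\rangle .$$

By (3.7), both averages over $\theta_k$ are $\doteq\omega^{\xi_k}$ for $k\le n$. For the lower bound one restricts to $\omega^{\eta-1}<\theta_k\le\omega^{-1}$ if $x_k<2$, and to bounded $\theta_k$ otherwise. For $k>n$, the average in the upper bound is at most $C\gamma_k(\omega)$.

The layers $k\ge n$ thus contribute $\doteq A_n(W\omega)^{x_n-1}$ to $\chi''$ in total, because $B_k\le A_k\le A_n$ and $R_{k+1}\le x_n$. A layer $k<n$ contributes $\doteq A_k\omega^{\xi_k-1}$, apart from the term $B_k/W\omega$. These are the entries of (3.2).

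It remains to bound $B_k$ for $k<n$. If $\zeta\xi_k\le1$, the inequality $B_k\le A_k$ suffices. Otherwise $x_k>1/\zeta\ge1/(2-a)\ge a$, which forces $J_k=0$. We then need $B_k\lesssim r^{\zeta\xi_k-1}$. Consider the period of length $\eta/r$ before the reading, during which the temperature is at least $\bar T=T-\eta$.

On the event that this period contains a $k$-renewal, (P2) bounds the probability of $\tau_k>u$ by $\int_u^\infty P_{\bar T}(\theta_k>v)dv$. The contribution to $B_k$ is $\lesssim r^{\zeta(\xi_k-1)-O(\eta)}$, which is small enough.

The whole run has $O(r^{-a})$ ticks on average. Hence some barrier in the layers $j\le k$ exceeds $\lambda(T-2\eta)$ with probability at most $Cr^{x_k-a-O(\eta)}$. This is also small enough, because $(1-\zeta)x_k>a-1$. From any state without such a barrier, (P2) gives $\langle\tau_k\rangle\le Cr^{-1+\eta/T}$. By the Markov property, remaining in such states for the whole period without a renewal has negligible probability. This completes the reduction to (3.10).

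### 3.4 Continuous cooling

Write the law of the first $k$ layers as $h(E,t)\pi_k(dE)$, with $\pi_k$ taken at the current temperature, and put $S=\sum_{j\le k}E_j$. Reversibility gives $\partial_th=\mathcal Lh-\dot\beta Sh$. During cooling and the stop, therefore,
$$h(E,t)=\Big\langle h(\tilde E_s,s)\exp\Big(-\int_s^tS\,d\beta\Big)\Big\rangle^{\rm rev}_E . \tag{3.11}$$
The process $\tilde E$ starts from $E$ and runs the protocol backward from $t$ to $s$, so it is being heated. This is the Feynman–Kac representation familiar from nonequilibrium work relations [17].

Initially $h=e^{-S/T_{\max}}\le1$, and $\sup_Eh$ cannot increase. For $k<n$ the measure $\pi_k$ is finite at $T$. In cases A and B the barriers at $t_*$ are thus tight, and $Q_k\doteq1=r^{J_k}$.

Now take $k=n\le L$. Let $Z(T)$ be $\sup_Eh$ when the cooling passes $T$, and put
$$\mathcal B=\{E_j\le1\ (j<n),\ E_n\le\lambda T\}.$$

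**Lemma 3.** *Consider a ramp without a stop between $T$ and $T'>T$.*

*(i) If $T'<T_n$, then $Z(T)\lesssim Z(T')\,r^{\ln(T'/T)}$.*

*(ii) Start the reversed process in $\mathcal B$. With probability tending to one, $\int S\,d\beta\le\lambda\ln(T'/T)+o(\lambda)$, and all barriers end below $\lambda T'+\sqrt\lambda$.*

*Proof.* (i) Divide the ramp into blocks $[v,v+\Delta]$. In one block, let $\mathcal T$ be the time that the reversed process spends with all barriers below $\lambda(v-\eta)$. We bound $\langle\mathcal T\rangle$ for an arbitrary starting state.

By (P2), the time before the first $n$-renewal contributes at most $Ce^{\lambda(1-\eta/v)}$. Each later renewal interval contributes on average at most
$$C\int_0^{\lambda(v-\eta)}\rho_n(E)e^{E/v}dE .$$
By (P1), the mean number of these intervals is at most $Ce^{\lambda(v+\Delta)\beta_n}$. Hence
$$\langle\mathcal T\rangle\le C\exp\{\lambda[1-\eta(1/v-\beta_n)+\Delta\beta_n]\}.$$

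The block lasts $\Delta/r$. For small $\Delta$, Markov's inequality gives $P(\mathcal T>\eta\Delta/r)\lesssim r^c$, where $c=\eta(1/T'-\beta_n)/2$ does not depend on $\Delta$. On the complementary event,
$$\int S\,d\beta\ge\lambda c',\qquad c'=\frac{(v-\eta)(1-\eta)\Delta}{(v+\Delta)^2}.$$
For small $\Delta$ we have $c'<c$, so (3.11) gives $Z(v)\lesssim Z(v+\Delta)r^{c'}$. Multiply over the blocks, and let $\Delta\to0$ and then $\eta\to0$.

(ii) By (P2), $\langle E_j\rangle\le C$ at all times for $j<n$. By (P1), $\langle(E_n-\lambda T(t))_+\rangle\le C$. Since $\int T\,d\beta=\ln(T'/T)$, Markov's inequality proves the claim. ∎

**Case A.** No stop has occurred between $T_n$ and $T$ before time $t_*$. Letting $T'\uparrow T_n$ in (i) gives $Z(T)\lesssim r^{\ln(T_n/T)}$.

For the converse, apply (ii) with $T'=T_n+3\eta$. This stretch has $O(1/r)$ ticks, so with probability tending to one no barrier exceeds $\lambda(T_n+\eta)$. By (P2), layer $n$ is then redrawn between $T_n+2\eta$ and $T_n+3\eta$ with probability tending to one. On this event, (P2) bounds the means of all barriers from then on. The rest of $\int S\,d\beta$ and the final term $S/T_{\max}$ are thus $o(\lambda)$ in probability. Hence $h\gtrsim r^{\ln(T_n/T)}$ on $\mathcal B$.

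Since $\pi_n(\mathcal B)\doteq\int\psi_T(E_n)\pi_n(dE)\doteq r^{x_n-1}$, we obtain at time $t_*$
$$P(\mathcal B)\doteq Q_n\doteq\langle\psi_T(E_n)\rangle\doteq r^{\Phi(T)},\qquad \Phi(y)=\int_y^\infty\Big(\frac1{y'}-\beta_n\Big)_+dy'. \tag{3.12}$$
Here $\Phi(y)=\ln(T_n/y)-1+y/T_n$ for $y<T_n$. In case A we have $J_n=\Phi(T)$, so (3.10) holds.

### 3.5 Effect of the stop

Put $\beta_{\rm w}=1/T_{\rm w}$. For $n\le L$, put $y=\max(T,\epsilon_n)$, which is at least $T_{\rm w}$ in cases B and C. At the beginning of the stop,
$$\langle\psi_y(E_n)\rangle\lesssim r^{\Phi(y)},\qquad P\big(E_j\le\lambda T\ (j<n),\ E_n\le\lambda y+K\big)\gtrsim r^{\Phi(y)}. \tag{3.13}$$

To see this for $y<T_n$, apply (3.12) at temperature $y$. Layer $n$ subsequently leaves a barrier $E_n$ with probability at most $C\psi_y(E_n)$, which gives the first bound. For the second, use (P1) for layer $n$. With probability tending to one, none of the $O(1/r)$ draws in the layers $j<n$ exceeds $\lambda T$. If $y\ge T_n$, the first bound is trivial, and the second follows by counting the draws of layer $n$ in the same way.

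We use Lemma 1 at $T_{\rm w}$ with $u=t_{\rm w}$. Then $u^{R_j}=e^{\beta_{\rm w}\lambda\epsilon_j}$, and
$$\phi_n\le g_n(E_n)\le C\psi_y(E_n). \tag{3.14}$$

**Case B.** Here $\epsilon_j=y=aT_{\rm w}$ for all $j\le n$. Put
$$Z_*=r^{a(1-T_{\rm w}/T_n)+\Phi(y)}.$$
By (3.6), (3.9) and (3.13), at the end of the stop $h\gtrsim Z_*$ wherever all $E_j\le\lambda y+\sqrt\lambda$.

We claim that $h\lesssim Z_*$ everywhere. By reversibility, $h=P_{t_{\rm w}}h_0$, where $h_0$ is the density at the beginning of the stop. Apply (3.8). The term $i=n$ is at most $C(z/\gamma_n)\langle\phi_n\rangle$, which is $\lesssim Z_*$ by (3.13) and (3.14).

For the other terms we bound $h_0$ in terms of the single barrier $E_j$, with $j=i+1$. Suppose first that $y<T_n$. Use (3.11) back to temperature $y$, stopped at the first renewal of layer $j$. If that renewal occurs at inverse temperature $\beta'$, its rate is at most $e^{-\beta'E_j}$, and the accumulated weight is at most $e^{-(\beta_{\rm w}-\beta')E_j}$. Adding the paths without a renewal gives
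$$h_0\le CZ(y)\,e^{-\beta_{\rm w}E_j}\big(e^\lambda+e^{E_j/y}\big).$$
We have $p_i=\min(1,e^{\beta_{\rm w}E_j}/t_{\rm w})$. Considering $E_j\le\lambda y$ and $E_j>\lambda y$ separately yields $p_ih_0\le CZ(y)r^{a-1}\lesssim Z_*$.

If $y\ge T_n$, go back to the start of the run instead. The same argument gives $h_0\le Ce^{\lambda-\beta_{\rm w}E_j}$, and so $p_ih_0\le Cr^{a-1}\le CZ_*$. This proves the claim.

Applying both parts of Lemma 3 to the ramp from $T_{\rm w}$ to $T$ now gives
$$Q_n\doteq Z_*\,r^{\ln(T_{\rm w}/T)+x_n-1}=r^{J_n}.$$

**Case C.** Put
$$d_j=\min\{\beta,(\beta_{\rm w}-\beta_j)_+\}\,(\epsilon_j-T)_+ .$$
Then $I_j=d_j$ for $j<n$, and $I_n=d_n+\Phi(y)$. Note that
$$\epsilon_j-\epsilon_{j+1}=\epsilon_jT_{\rm w}(\beta_{\rm w}-\beta_j)_+ .$$
Up to constant factors, the density of $\nu_j$ is
$$\exp\big[-\lambda\epsilon_j(\beta_{\rm w}-\beta_j)_+-\beta_jE+\beta_{\rm w}\min(E,\lambda\epsilon_j)\big].$$
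Integration gives $\int\psi_T\,d\nu_j\doteq r^{d_j}$, and the range $E\le\lambda\epsilon_j$ alone already gives this value.

If $\epsilon_j>T$, then $T(1-T/\epsilon_j)\le\epsilon_j/4\le T_{\rm w}$, and so $d_j\le\beta(\epsilon_j-\epsilon_{j+1})$. We also have $d_j\le\beta(\epsilon_j-T)_+$. Together these give $d_j\le\beta[(\epsilon_j-T)_+-(\epsilon_{j+1}-T)_+]$, and therefore
$$\sum_{j=i+1}^kd_j\le\beta(\epsilon_{i+1}-T)_+ . \tag{3.15}$$

For the upper bound, integrate $\prod_j\psi_T(E'_j)$ against (3.8). In term $i$, the layers $j\le i$ give $\prod_{j\le i}r^{d_j}$. For $i<k$, the inequality $\beta_{\rm w}>\beta$ implies
$$p_i\,\psi_T(E_{i+1})\le r^{\beta(\epsilon_{i+1}-T)_+}\,\psi_{\max(T,\epsilon_{i+1})}(E_{i+1}).$$
By (3.15), every term is thus $\lesssim\prod_{j\le k}r^{d_j}$.

If $k=n$, every term also retains a factor $\psi_y(E_n)$. It comes from (3.14) for $i=n$, from the last display for $i=n-1$, and from $\psi_T\le\psi_y$ otherwise. By (3.13), $Q_k\lesssim r^{J_k}$.

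For the lower bound, start the stop from the event in (3.13). If $k<n$, only the conditions $E_j\le\lambda T$ are needed, and these have probability tending to one. Let $l\ge1$ be the largest $j\le k$ with $\epsilon_j>T$. Equations (3.6) and (3.9), applied to the first $l$ layers, give the conditional bound
$$\Big\langle\prod_{j\le l}\psi_T(E_j(t_*))\Big\rangle\gtrsim\prod_{j\le l}r^{d_j}.$$

Suppose that $l<k$. The probability of more than $q$ $l$-renewals during the stop is at most $e[1-\gamma_l(1/t_{\rm w})]^q$. Since $\epsilon_{l+1}\le T$, this is negligible for $q=e^{\lambda(\beta_{\rm w}T+\eta)}$. The conditional form of (P1) then keeps the layers $l<j\le k$ below $\lambda(T+\eta T_{\rm w})+K$ with conditional probability at least $1/2$. These layers cost only a factor $r^{O(\eta)}$, and they have $d_j=0$. Hence $Q_k\gtrsim r^{J_k}$.

This proves (3.10) and the theorem. ∎

### 3.6 Merging of the two curves

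We finally prove (3.5). On cooling, $h\le1$ at the start of the reading. For $k<n$, the density of $\tau_k$ at $u$ is therefore at most $P(\theta_k>u)$. Since $Y_k\to1/\langle\theta_k\rangle$, the intensity of $k$-renewals at time $t$ of the reading tends to $1/\langle\theta_k\rangle$ as $t\to\infty$, uniformly in $r$.

By (3.7), the first period of the field and the two incomplete renewal intervals change $\langle V_k\rangle$ by $\lesssim\omega^{\xi_k-1}$. This is much smaller than $\langle V_k\rangle\doteq W\omega^{\xi_k}$. In either run, layer $k$ thus contributes
$$(1+o(1))\,\beta\sigma_k^2\,\frac{\langle1-\cos\omega\theta_k\rangle}{\omega\langle\theta_k\rangle}$$
to $\chi''$. For $T_{m-1}<T<T^*$, the layers $k\ge n$ are smaller by a power of $r$ in the reference run. The stop can only increase $J_n$, so they are also smaller in the second run. This proves (3.5). ∎

## §4. Discussion

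The theorem makes precise the distinction between the two types of dynamics. For $L=1$ and $aT_{\rm w}\le T_1$, it gives
$$\chi''_{\rm ref}\doteq r^{\ln(T_1/T)}\,\omega^{T/T_1-1},\qquad \chi''_{\rm wait}/\chi''_{\rm ref}\doteq r^{a-1-\ln a}\qquad(T\le T_{\rm w}).$$
The stop reduces the response by the same power of $r$ at every lower temperature, so the single-layer model is *cumulative*. With more layers, the aged layer keeps this factor as well. Below $T^*$, however, it is hidden by the equilibrium response of the layer beneath. This is the mechanism proposed in ref. 11, and (3.2) locates the temperature at which it operates.

For many layers, a new effect appears. After taking $r\to0$, let the $T_j$ fill an interval containing $[T_{\rm w},aT_{\rm w}]$ in its interior, with maximal spacing tending to zero. Within this interval $F_{\rm ref}\to0$. Likewise $F_{\rm wait}\to0$ in cases A and B, since there $J_{n-1}=0$ and $x_{n-1}\to1$.

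Now consider reheating, with $1<b=T/T_{\rm w}<a$. For $m\le j<n$ we have $1-T_{\rm w}/T_j<1-1/b<1/b$, so
$$d_j=(R_j-R_{j+1})(a-b/R_j)_+,\qquad R_j=R_j(T_{\rm w}).$$
For any fixed $\eta>0$, $R_j\to0$ when $T_j>T_{\rm w}+\eta$. The sum of the $d_j$ is therefore completed by layers arbitrarily close to $T_{\rm w}$. It is a Riemann sum converging to $\int_{b/a}^1(a-b/R)\,dR$.

In (3.2), the layers with $T_k\le T_{\rm w}+\eta$ give at least $\zeta(b-1)-O(\eta)$, and $k=m-1$ attains $\zeta(b-1)$ in the limit. The remaining layers give at least the integral in the limit, and $k=n-1$ attains it. Thus
$$F_{\rm wait}-F_{\rm ref}\ \longrightarrow\ \min\Big\{\zeta(b-1),\ a-b-b\ln\frac ab\Big\}\qquad(1<b<a). \tag{4.1}$$

The dip in the exponent vanishes on cooling but remains finite on reheating, where it lies wholly above $T_{\rm w}$. The layers aged during the stop remain trapped beyond their own transition temperatures, and they block the layers above them. The description of refs. 2 and 11 in terms of one activated layer at each temperature is therefore incomplete once $aT_{\rm w}>T_m$.

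Except for (2.2) and (3.5), our results concern exponents and do not determine factors $r^{o(1)}$. In particular, a stop with $a=1$ leaves $F$ unchanged, although it may change the prefactor. The simulation of ref. 11 corresponds to $a\simeq1.06$ and $\zeta\simeq0.26$, which satisfy (2.1). Its value $\lambda\simeq11$ is small, so we make no quantitative comparison with it. Prefactors, several stops, and waiting times with $a>2-\zeta$ are not treated here.
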